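\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\alt}{alt}

\begin{document}
\title{\bf Regularity and Stability Analysis for Arbitrarily Many
Coupled Evolution Equations with Indirect Damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
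\maketitle

{\small
\noindent{\bf Abstract.}
Russell asked for a theory of indirect damping as general as the theory of direct
damping. We give one for any finite number of evolution equations coupled along an
arbitrary graph. The couplings are isomorphisms of prescribed orders on a Hilbert
scale, the damping is only form-equivalent to fractional powers, and no two
operators need commute. One number $\nu$, obtained from the orders by an explicit
max-plus formula, controls the resolvent on the imaginary axis, and with it
analyticity, Gevrey regularity and the decay rate. For every graph and all orders
outside finitely many hyperplanes, $\nu$ is the best exponent valid for all such
operators. If the graph is also bipartite, $\nu$ is the exact resolvent exponent of
each individual system.

\smallskip
\noindent{\it Keywords.} Indirect damping; Noncommuting operators; Analyticity;
Gevrey class; Polynomial stability; Max-plus algebra

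\smallskip
\noindent{\bf MSC (2020)}: 35B65, 35L90, 47D06, 93D20, 15A80
}

\section{Introduction}

Fix an unbounded self-adjoint operator $A\ge I$ in a complex Hilbert space $H$, and
a simple graph $\Gamma$ with vertices $1,\dots,N$, where $N\ge2$. This paper
concerns the system
\begin{equation}\label{sys}
\dot x_j=\sum_{k\sim j}J_{jk}x_k-(Rx)_j,\qquad j=1,\dots,N,
\end{equation}
in $H^N$. Each edge $jk$ carries a coupling $J_{jk}=-J_{kj}^*$ of order $a_{jk}$
with respect to $A$. The damping $R$ acts only on a set $D$ of vertices, and has
order $b_j$ at $j\in D$. The orders are arbitrary real numbers. A second order
equation $y_{tt}+A_1y=\cdots$ contributes the two adjacent vertices $A_1^{1/2}y$ and
$y_t$, and a heat equation contributes one damped vertex. The abstract
thermoelastic, Cattaneo and wave--wave systems correspond to paths with three or
four vertices.

Our aim is to read off the regularity and the stability of \eqref{sys} from the
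orders. For $\theta\ge0$ define the symmetric array $p=p(\theta)$ by
\begin{equation}\label{p}
p_{jk}=\theta a_{jk}\ \ (j\sim k),\qquad
p_{jj}=\max\{1,\theta b_j\}\ \ (j\in D),\qquad
p_{jj}=1\ \ (j\notin D),
\end{equation}
and $p_{jk}=-\infty$ otherwise. A finite list in $[-\infty,\infty)$ is {\it tied} if
its maximum is $-\infty$ or occurs at least twice. A {\it mode} is a pair
$(\theta,u)$, with $u\in[-\infty,0]^N$ and $\max_ju_j=0$, such that every row
$(p_{jk}+u_k)_{k=1}^N$ is tied. Put
\begin{equation}\label{nu}
\sigma(\theta,u)=\max_{j\in D}\,(\theta b_j+2u_j),\qquad
\nu=\min\Big\{1,\ \inf_{\text{modes}}\sigma(\theta,u)\Big\}.
\end{equation}
One may picture a mode as an oscillation of frequency $\la$, located where
$A\approx\la^\theta$, with amplitudes $\la^{u_j}$. In each equation the largest term
must be cancelled by another one, and energy is lost at the rate $\la^\sigma$. We
shall show that the resolvent of the generator at $i\la$ behaves like
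$|\la|^{-\nu}$.

Some history will place this result. For $y_{tt}+Ay+By_t=0$, Chen and Triggiani
\cite{CT1,CT2} assumed only $cA^\beta\le B\le CA^\beta$. They obtained analyticity
for $\frac12\le\beta\le1$ and Gevrey class $\delta>\frac1{2\beta}$ for
$0<\beta<\frac12$. Russell \cite{Ru} then formulated indirect damping abstractly,
and observed that a result of comparable generality seemed out of reach. Complete
descriptions have since been found for particular systems whose coefficients are
powers of $A$. Hao, Liu and Yong \cite{HLY} treated a hyperbolic--parabolic system
and raised the question of coefficients that are only equivalent to powers. For two
second order equations, stability was settled in \cite{HKLY}, and regularity by
Deng, Kuang, Liu and Zhang \cite{DKLZ}, whose paper is our starting point. There the
exponents are found by a symbolic computation of eigenvalues and then proved by a
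separate multiplier argument in each parameter region.

For two equations with noncommuting coefficients, sufficient conditions for
regularity are due to Liu and Yong \cite{LY}, and polynomial decay was proved in
\cite{ACK,ACG} under compatibility conditions on the domains of powers. For many
equations, Rao and Zhang \cite{RZ} consider copies of one equation, coupled by a
constant matrix and allowing local damping. Crin-Barat, Liverani, Shou and Zuazua
\cite{CLSZ} give an algorithm that yields decay rates, not always optimal, for
constant coefficient hyperbolic systems. We know of no earlier formula for the
exponents of a general system, and of no earlier proof that they are independent of
the choice of noncommuting operators.

Eigenvalue computations are not available for \eqref{sys}. We use instead spectral
weights that depend on the frequency. Solving one equation for one unknown improves
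the weights by a min-max map. We show that the iteration of this map reaches the
required gain in boundedly many steps, and that only a mode can obstruct it. The
lower bound for an individual system comes from the spectral measure of a unitary
dilation.

Several ingredients are known. Tied rows and the Cramer rule for them belong to
tropical linear algebra \cite{RST}, where they are linked to min-max iterations
\cite{AGG}. Optimal assignments describe the moduli of the eigenvalues of matrix
polynomials \cite{ABG}, and their dual variables are the weights of Douglis and
Nirenberg \cite{DN}. The quantity needed here is the damping rate, which is usually
of much lower order than the frequency.

Section 2 states the results. Section 3 proves the resolvent estimate for arbitrary
orders, and Section 4 proves that it is exact for generic orders. Section 5
constructs eigenvalues that show optimality on general graphs. Section 6 contains
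applications, and Section 7 a summary.

\section{Preliminaries and main results}

Let $H_s$, $s\in\R$, be the Hilbert scale with norms $\|A^sx\|$, and let
$H_\infty=\bigcap_sH_s$. Put $\cH=H^N$. Let $R_0$ be the diagonal operator with
entries $A^{b_j}$ for $j\in D$ and $0$ otherwise. Let $V=\cD(R_0^{1/2})$ with the
graph norm, so that $V\subset\cH\subset V'$. We assume throughout:
\begin{itemize}
\item[(A1)] For each edge, $J_{jk}$ is a linear map on $\bigcup_sH_s$ which is an
isomorphism from $H_{s+a_{jk}}$ onto $H_s$ for every $s$. Moreover $a_{jk}=a_{kj}$
and $\ip{J_{jk}x}{y}=-\ip{x}{J_{kj}y}$ on $H_\infty$. All other entries of
$J=(J_{jk})$ are zero.
\item[(A2)] $R:V\to V'$ is Hermitian, and
$c\ip{R_0x}{x}\le\ip{Rx}{x}\le C\ip{R_0x}{x}$ on $V$ for some $c,C>0$.
\end{itemize}
Condition (A2) is the hypothesis of Chen and Triggiani. Condition (A1) holds for
invertible elliptic pseudodifferential operators on a closed manifold, with
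$A=1-\Delta$. It also holds for products of real powers of positive self-adjoint
operators that generate the scale $H_s$. Examples are the Dirichlet operators
$-\operatorname{div}(a\nabla)$ on a smooth bounded domain, where the matrix $a$ is
smooth, positive definite, and a constant multiple of the identity near the
boundary.

We next define the generator. The operator $(I+R_0)^{-1}J$ on $H_\infty^N$ is
skew-symmetric in $V$. By Phillips \cite{Ph}, it has an m-dissipative extension, and
every such extension is a restriction of minus its adjoint. Fix any one of them.
This gives a domain $\cD(J)\subset V$ on which the matrix $J$ takes values in $V'$.
For $\Re z>0$ the operator $z+R$ is bounded and coercive on $V$. Hence
$z+R-J:\cD(J)\to V'$ is bijective and, with $|x|_R^2=\ip{Rx}{x}$,
\begin{equation}\label{energy}
\Re z\,\|x\|^2+|x|_R^2\le\Re\ip{(z+R-J)x}{x},\qquad x\in\cD(J),\ \Re z\ge0 .
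\end{equation}
Therefore $\cA=J-R$, with domain $\{x\in\cD(J):(J-R)x\in\cH\}$, generates a
contraction semigroup. We write $G(z)=(z-\cA)^{-1}$. The results hold for every
choice of the extension.

\begin{definition}
For a path or cycle $P$ with consecutive edges $e_1,e_2,\dots$, let
$\alt P=a_{e_1}-a_{e_2}+a_{e_3}-\cdots$. The orders are {\it unbalanced} if
$\alt P\ne0$ whenever $P$ has a positive even number of edges. They are
{\it generic} if the numbers $a_e$, one for each edge, and $b_j$, $j\in D$, satisfy
no nontrivial homogeneous linear relation with integer coefficients of modulus at
most $4N$.
\end{definition}

Generic orders are unbalanced, and each condition excludes finitely many
hyperplanes. Let $\Theta_0$ be the set of $\theta$ at which there is a mode with
$\sigma<1$. The first theorem holds for all graphs and all orders.

\begin{theorem}\label{T1}
Suppose $\nu>-\infty$. Then $i\la\in\rho(\cA)$ for large real $|\la|$, and for every
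$\eps>0$
\begin{equation}\label{main}
\|(i\la-\cA)^{-1}\|=O(|\la|^{-\nu+\eps}),\qquad|\la|\to\infty .
\end{equation}
One can take $\eps=0$ if $\Theta_0$ is finite. This is so when $\nu=1$, and also
when $\Gamma$ is bipartite and the orders are unbalanced.
\end{theorem}

\begin{corollary}\label{cor}
The semigroup $e^{t\cA}$ is analytic if $\nu=1$, and of Gevrey class $\delta>1/\nu$
if $0<\nu<1$. Suppose in addition that $i\R\subset\rho(\cA)$. Then it is
exponentially stable if $\nu>0$, and
$\|e^{t\cA}\cA^{-1}\|=O(t^{-1/(|\nu|+\eps)})$ if $-\infty<\nu\le0$. When $\Theta_0$
is finite, it is exponentially stable also for $\nu=0$, and one can take $\eps=0$
for $\nu<0$.
\end{corollary}

The second theorem says that, generically, the operators have no influence on the
exponent.

\begin{theorem}\label{T2}
Let $\Gamma$ be connected and bipartite, let $D\ne\emptyset$, and let the orders be
generic. Then $\nu$ is finite and is given by \eqref{closed} below. For every system
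satisfying {\rm(A1)} and {\rm(A2)},
\[
\|(i\la-\cA)^{-1}\|=O(|\la|^{-\kappa})\quad\text{if and only if}\quad\kappa\le\nu .
\]
In particular, the semigroup is analytic if and only if $\nu=1$. If
$i\R\subset\rho(\cA)$, it is exponentially stable if and only if $\nu\ge0$, and for
$\nu<0$ its optimal order of polynomial stability is $1/|\nu|$.
\end{theorem}

The third theorem shows that $\nu$ cannot be improved on any graph.

\begin{theorem}\label{T3}
Let $\Gamma$ be arbitrary and the orders unbalanced. For each mode with $\sigma<1$
there is a system satisfying {\rm(A1)} and {\rm(A2)} whose generator has eigenvalues
$z_n$ with
\[
|\Im z_n|\to\infty,\qquad|\Re z_n|\le C|\Im z_n|^{\sigma}.
\]
If $-\infty<\nu<1$, one can take $\sigma=\nu$. The resulting semigroup is not of
Gevrey class $\delta<1/\nu$ if $\nu>0$, is not differentiable if $\nu\le0$, and is
not polynomially stable of any order greater than $1/|\nu|$ if $\nu<0$. If
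$\nu=-\infty$, no power of $|\la|$ bounds the resolvents of all systems with these
orders.
\end{theorem}

Remark \ref{limits} shows what can happen on the excluded hyperplanes, or when (A1)
is weakened. We close the section with four lemmas. The first collects the standard
frequency domain criteria; see \cite[Lemma 2.1, Corollary 2.2]{HLY} and \cite{BT}.
It reduces all the statements above to statements about resolvents and eigenvalues.

\begin{lemma}\label{freq}
Let $\cA$ generate a contraction semigroup on a Hilbert space.
\begin{itemize}
\item[\rm(i)] The semigroup is analytic if and only if $G(i\la)$ exists for large
$|\la|$ and has norm $O(|\la|^{-1})$. If the norm is $O(|\la|^{-\kappa})$ with
$0<\kappa<1$, it is of Gevrey class $\delta>1/\kappa$.
\item[\rm(ii)] Let $i\R\subset\rho(\cA)$. Exponential stability is equivalent to
$\|G(i\la)\|=O(1)$. For $\kappa>0$, the bound
$\|e^{t\cA}\cA^{-1}\|=O(t^{-1/\kappa})$ is equivalent to
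$\|G(i\la)\|=O(|\la|^\kappa)$.
\item[\rm(iii)] Let $z_n\in\spec\cA$ and $|\Im z_n|\to\infty$. If
$\Re z_n=o(|\Im z_n|^{1/\delta})$, the semigroup is not of Gevrey class $\delta$. If
$\Re z_n=O(1)$, it is not differentiable.
\end{itemize}
\end{lemma}

For $\la\ge2$ and a Lipschitz function $\varphi=\varphi(\theta)$ on $[0,\infty)$,
define
\[
\|x\|_\varphi=\big\|\la^{-\varphi(\log A/\log\la)}x\big\| .
\]
This norm decreases as $\varphi$ increases, and
$\|x\|_{\min(\varphi,\psi)}\le\|x\|_\varphi+\|x\|_\psi$.

\begin{lemma}\label{weight}
Let $X$ be bounded from $H_{s+a}$ to $H_s$ for every $s$. If $\varphi$ has Lipschitz
constant $L$, then $\|Xx\|_{\varphi+a\theta}\le C\|x\|_\varphi$, where $C$ depends
only on $X$, $a$ and $L$.
\end{lemma}

\begin{proof}
Let $\Pi_m$ be the spectral projection of $A$ on $[2^m,2^{m+1})$. Since $A^{-a}X$ is
bounded on $H_{\pm(L+1)}$, we have $\|\Pi_mA^{-a}X\Pi_n\|\le C2^{-(L+1)|m-n|}$. The
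weight $w(\mu)=\la^{-\varphi(\log\mu/\log\la)}$ satisfies
$w(\mu)/w(\mu')\le\max(\mu/\mu',\mu'/\mu)^L$. So the blocks of
$w(A)A^{-a}Xw(A)^{-1}$ are $O(2^{-|m-n|})$, and Schur's test applies.
\end{proof}

The next lemma is a resolvent form of the known principle that equivalent dampings
give equivalent rates; compare \cite{CPSST,RG}.

\begin{lemma}\label{comp}
Let $\Re z>0$ and $G=(z+R-J)^{-1}$, and let $\|G\|$ be its norm on $\cH$.
\begin{itemize}
\item[\rm(i)] If $g\in V'$ and $|\ip{g}{v}|\le K|v|_R$ on $V$, then
$\|Gg\|\le3K\|G\|^{1/2}$.
\item[\rm(ii)] If $R'$ also satisfies {\rm(A2)} and $G'=(z+R'-J)^{-1}$, then
$\|G'\|\le C\|G\|$, with $C$ independent of $z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y=Gg$ and $h\in\cH$. By \eqref{energy}, $|y|_R\le K$ and
$|Gh|_R\le\|G\|^{1/2}\|h\|$. Also $\Re\ip{g-h}{y-Gh}\ge0$, so
\[
\Re\ip{h}{y}\le K^2+K\|G\|^{1/2}\|h\|+\|G\|\|h\|^2 .
\]
Taking for $h$ a positive multiple of $y$ with norm $K\|G\|^{-1/2}$ proves (i). For
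(ii), write $G'f=Gf+G(R-R')G'f$ and apply (i) with $K=C\|G'\|^{1/2}\|f\|$. This
gives $\|G'\|\le\|G\|+C\|G\|^{1/2}\|G'\|^{1/2}$, which implies the claim.
\end{proof}

The last lemma is due to Davies and Simon \cite{DS}, who have the sharp constant.

\begin{lemma}\label{DS}
If $M$ is a dissipative $n\times n$ matrix and $i\la\notin\spec M$, then
$\|(i\la-M)^{-1}\|\le2n/\dist(i\la,\spec M)$.
\end{lemma}

\begin{proof}
Make $G=(i\la-M)^{-1}$ triangular in an orthonormal basis. Since $G+G^*\ge0$, the
off-diagonal entries satisfy $|G_{jk}|^2\le4\Re G_{jj}\Re G_{kk}$. So no entry
exceeds twice the spectral radius of $G$.
\end{proof}

\section{Arbitrary orders}

In this section we prove Theorem \ref{T1}. Let $q$ be the array $p$ with every
diagonal entry replaced by $1$. For $\kappa\le1$ and $\eta\ge0$ put
\[
g_j=\max\Big\{\kappa,\frac{\kappa+\theta b_j}2\Big\}-\eta,\quad
h_j=\frac{\kappa-\theta b_j}2-\eta\quad(j\in D),\qquad
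g_j=\kappa-\eta,\quad h_j=+\infty\quad(j\notin D).
\]
For each $\theta\ge0$ define $F=F_{\kappa,\eta}:\R^N\to\R^N$ by
\begin{equation}\label{F}
F(u)_k=\min\Big\{u_k,\ h_k,\ \min_{j:\,q_{jk}>-\infty}
\Big[\max\big\{g_j,\ \max_{l\ne k}(q_{jl}+u_l)\big\}-q_{jk}\Big]\Big\}.
\end{equation}
This map is nondecreasing in $u$ and $\kappa$, and nonincreasing in $\eta$. A vector
$u$ is a fixed point if and only if
\begin{equation}\label{fix}
u\le h,\quad\text{and each row }(q_{jk}+u_k)_k\text{ is tied or has maximum at most }g_j .
\end{equation}
Each application of $F$ corresponds to one round of a priori estimates.

\begin{lemma}\label{boot}
Let $\la\ge2$, $0<\eta\le1$, $x\in\cD(\cA)$, $\|x\|=1$, and suppose that
$f=(\pm i\la-\cA)x$ satisfies $\|f\|\le\la^{\nu-2\eta}$. Let
$u^m=F_{\nu,\eta}^m(0)$, regarded as a function of $\theta$. Then
$\|x_k\|_{u^m_k}\le C_m$ for all $k$, where $C_m$ does not depend on $\la$, $\eta$
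or $x$.
\end{lemma}

\begin{proof}
By \eqref{energy}, $|x|_R\le\la^{\nu/2-\eta}$. By (A2) and the Cauchy--Schwarz
inequality for $R$, we have $(Rx)_j=0$ for $j\notin D$, and
\[
\|A^{b_j/2}x_j\|+\|A^{-b_j/2}(Rx)_j\|\le C\la^{\nu/2-\eta},\qquad j\in D .
\]
Thus $\|x_j\|_{h_j}\le C$ for $j\in D$, and $\|f_j-(Rx)_j\|_{g_j}\le C$ for all $j$.

The Lipschitz constant of $u^m$ is bounded in terms of $m$ and the orders. The claim
is clear for $m=0$. Suppose it holds for $m$, and consider the equation
\[
\pm i\la x_j-\sum_{l\sim j}J_{jl}x_l=f_j-(Rx)_j .
\]
By Lemma \ref{weight}, the term containing $x_l$ is bounded in the norm with index
$q_{jl}+u^m_l$. Hence the term containing $x_k$ is bounded in the norm with index
$\varphi=\max\{g_j,\max_{l\ne k}(q_{jl}+u_l^m)\}$. Apply Lemma \ref{weight} to
$J_{jk}^{-1}$, or divide by $\la$ if $k=j$. We obtain
$\|x_k\|_{\varphi-q_{jk}}\le C$. Taking the minimum of the indices gives the claim
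for $m+1$.
\end{proof}

We shall show that $u^m\le-\eta/2$ for all $\theta$ when $m$ is large. First we
identify the fixed points that could prevent this.

\begin{lemma}\label{repair}
Fix $\theta\ge0$, $\kappa\le1$ and $\eta\ge0$. If there is no mode at $\theta$ with
$\sigma<\kappa$, then every fixed point of $F_{\kappa,\eta}$ satisfies $u\le-\eta$.
\end{lemma}

\begin{proof}
Suppose $M=\max_ju_j>-\eta$. Replacing $(u,\eta)$ by $(u-M,\eta+M)$, we may assume
that $\max_ju_j=0$ and $\eta>0$. If $p_{jj}\ne q_{jj}$, then
$q_{jj}+u_j\le p_{jj}+u_j\le\theta b_j+h_j\le g_j$. So \eqref{fix} remains true with
$p$ in place of $q$. We modify the small entries of $u$ to obtain a mode.

Let the permutation $\pi$ maximize $\sum_jp_{j\pi(j)}$. By linear programming
duality for the assignment problem, there are real numbers $y_j',y_k''$ with
$p_{jk}\le y_j'+y_k''$ and $\sum_j(y_j'+y_j'')=\sum_jp_{j\pi(j)}$. Put
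$y=(y'+y'')/2$. Since $p$ is symmetric,
\[
\tilde p_{jk}:=p_{jk}-y_j-y_k\le0,\qquad\tilde p_{j\pi(j)}=0 .
\]
In particular $2y_j\ge p_{jj}\ge1$. Let $v=u+y$ and $s=\kappa/2-\eta<\frac12$. As
$\kappa\le1$, we have $g_j-y_j\le s$. So each row $(\tilde p_{jk}+v_k)_k$ is tied or
has maximum at most $s$.

Let $I$ be the set of rows with maximum at most $s$. Then $v_{\pi(j)}\le s$ for
$j\in I$. Reset these entries to $-\infty$, keep the others fixed, and iterate
\[
v_{\pi(j)}\ \longleftarrow\ \max_{l\ne\pi(j)}(\tilde p_{jl}+v_l),\qquad j\in I .
\]
The entries being updated are nondecreasing and never exceed $s$, so the iteration
converges to a vector $v'$. The rows in $I$ are tied for $v'$ by construction. In
any other row the maximum exceeds $s$, while the modified entries contribute at most
$s$ both before and after the change. These rows therefore remain tied.

Put $u'=v'-y$. An entry with $u_k=0$ has $v_k\ge\frac12>s$ and is not modified. A
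modified entry satisfies $u_k'\le s-\frac12<0$. Hence $(\theta,u')$ is a mode. For
$k\in D$ we have $\theta b_k+2u_k'\le2v_k'\le2s$ if the entry is modified, and
$\theta b_k+2u_k'\le\theta b_k+2h_k=2s$ if it is not. So
$\sigma(\theta,u')\le2s<\kappa$, a contradiction.
\end{proof}

Next we bound the time needed to reach a fixed point.

\begin{lemma}\label{stop}
Let $\Phi:\R^N\to\R^N$. Suppose that $\Phi(u)_k$ is the minimum of $u_k$ and
finitely many functions $\phi(u)$, each a maximum of finitely many terms that are
constant or of the form $c+u_l$. Call the numbers $c$ in terms of the second kind
the coefficients. Let $\tau>0$ be such that no sum of at most $N$ coefficients,
repetitions allowed, lies in $(-\tau,0)$. If $\Phi$ has a fixed point $v$ with
$u^0-T\le v\le u^0$, then $\Phi^m(u^0)$ is a fixed point for
\[
m\ge(N+1)(NT/\tau+1).
\]
\end{lemma}

\begin{proof}
The sequence $u^n=\Phi^n(u^0)$ is nonincreasing and stays above $v$. Say that $k$
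drops at time $n$ if $u_k^{n+1}<u_k^n$. If this happens and $n\ge1$, then for some
$\phi$
\[
\phi(u^n)=u_k^{n+1}<u_k^n\le\phi(u^{n-1}).
\]
The maximum in $\phi(u^{n-1})$ cannot be attained by a constant term. So for some
term $c+u_l$,
\[
c+u_l^n\le u_k^{n+1}<u_k^n\le c+u_l^{n-1},
\]
and $l$ drops at time $n-1$.

Suppose some index drops at time $n+N$, and trace it back to time $n$ in this way.
Some index $k$ occurs at two times $n'<n''$. Adding the inequalities between these
times gives
\[
Q+u_k^{n'+1}\le u_k^{n''+1}<u_k^{n''}\le Q+u_k^{n'},
\]
where $Q$ is a sum of at most $N$ coefficients. Since $u_k^{n''}\le u_k^{n'+1}$, we
have $Q<0$. Hence $Q\le-\tau$ and $u_k^{n''}\le u_k^{n'}-\tau$. Thus, until a fixed
point is reached, $\sum_ku_k^n$ decreases by at least $\tau$ in every $N+1$ steps.
Its total decrease is at most $NT$.
\end{proof}

The following lemma will be used here and in Section 5. Given a mode, put
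$w_{jk}=p_{jk}+u_j+u_k$. Call a vertex $j$ {\it light} if $p_{jj}=1$, and
{\it heavy} otherwise. Every mode has $\theta>0$, because at $\theta=0$ a row with
$u_j=0$ is not tied.

\begin{lemma}\label{walk}
Let the orders be unbalanced, let $(\theta,u)$ be a mode, and let $j$ be light with
$u_j>-\infty$. Then there is a path $P$ from $j$ to a vertex $k$, with $w\ge w_{jj}$
on its edges, such that one of the following holds.
\begin{itemize}
\item[\rm(a)] $k\ne j$ and $w_{kk}\ge w_{jj}$. If moreover $k$ is light and
$w_{kk}=w_{jj}$, then $P$ has an odd number of edges and $\theta\alt P=1$.
\item[\rm(b)] There is an odd cycle, with $w\ge w_{jj}$ on its edges, which meets
$P$ exactly in $k$. Here $P$ may be a single vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Regard $w_{ll}$ as the weight of a loop at $l$, and enter $j$ through its loop. At
each vertex, leave by an edge or loop of maximal weight other than the one just
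used. This is possible because the rows are tied. The weights along the walk are
nondecreasing. Stop on choosing a loop or on revisiting a vertex.

Suppose the walk ends with a loop at $k$. Then $w_{kk}\ge w_{jj}$. If $k$ is light
and equality holds, then $u_k=u_j$ and all edges of $P$ have weight $1+2u_j$. The
alternating sum of these weights gives $\theta\alt P=0$ if their number is even, and
$\theta\alt P=1$ if it is odd. The first case is excluded, so (a) holds.

Suppose the walk revisits $k$. The first edge of the resulting cycle has maximal
weight at $k$, so all its edges have the same weight. If the cycle were even, the
alternating sum of its orders would vanish. So (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $0<\eta\le1$ and $u^m=F_{\nu,\eta}^m(0)$.

{\it Step 1: a first bound, uniform in $\theta$.}
Consider $F_{1,0}$ on vectors $u\le0$. Since $1+u_j\le1\le g_j$, the terms with
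$l=j$ and the rows with $j=k$ may be deleted from \eqref{F}. All remaining
coefficients are fixed multiples of $\theta$. With $K$ the largest modulus of an
order, the constant vector $-K\theta$ is a fixed point by \eqref{fix}. For
$\theta>0$, Lemma \ref{stop} applies with $\tau=c\theta$ and $T=K\theta$. For
$\theta=0$, the vector $0$ is fixed. So there is an $m_0$, independent of $\theta$,
such that $\bar u=F_{1,0}^{m_0}(0)$ is a fixed point of $F_{1,0}$.

Let $\kappa\in\{\nu,1\}$. By \eqref{fix}, $\bar u-(1-\kappa+\eta)$ is a fixed point
of $F_{\kappa,\eta}$. By monotonicity, $u^{m_0+m}\le F_{\kappa,\eta}^m(\bar u)$.
Suppose there is no mode at $\theta$ with $\sigma<\kappa$, and let $\tau$ be as in
Lemma \ref{stop} for the coefficients $q_{jl}-q_{jk}$. Lemmas \ref{stop} and
\ref{repair} give
\begin{equation}\label{time}
u^m(\theta)\le-\eta\qquad\text{for}\quad
m\ge m_0+(N+1)\Big(\frac{N(1-\kappa+\eta)}{\tau}+1\Big).
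\end{equation}
We may always take $\kappa=\nu$, and we may take $\kappa=1$ if
$\theta\notin\Theta_0$.

{\it Step 2: near the exceptional values of $\theta$.}
The sums of at most $N$ coefficients $q_{jl}-q_{jk}$ form a finite family of affine
functions of $\theta$. Let $\Theta\subset[0,\infty)$ be a nonempty finite set that
contains the nonnegative zeros of those not identically zero. If $\Theta_0$ is
finite, include it in $\Theta$. Put $d(\theta)=\min\{1,\dist(\theta,\Theta)\}$.
Outside $\Theta$ we can take $\tau=c\,d(\theta)$, with $c>0$ fixed.

By \eqref{time} with $\kappa=\nu$, there is an $m_1$, independent of $\eta$, such
that $u^{m_1}\le-\eta$ on $\Theta$. The function $u^{m_1}$ has a Lipschitz constant
$L\ge1$ independent of $\eta$. Therefore $u^{m_1}\le-\eta/2$ wherever
$d(\theta)\le\eta/(2L)$.

{\it Step 3: away from these values.}
Where $d(\theta)\ge\eta/(2L)$, use \eqref{time} with $\tau=c\eta/(2L)$ and
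$\kappa=\nu$. Together with Step 2, this yields an $m$, depending on $\eta$, such
that
\begin{equation}\label{gain}
u^m(\theta)\le-\eta/2\qquad\text{for all }\theta\ge0 .
\end{equation}
If $\Theta_0$ is finite, use $\kappa=1$ instead. Then $(1-\kappa+\eta)/\tau=2L/c$,
so $m$ is independent of $\eta$.

{\it Step 4: the resolvent estimate.}
Suppose that a unit vector $x$ satisfies $\|(\pm i\la-\cA)x\|\le\la^{\nu-2\eta}$.
Lemma \ref{boot} and \eqref{gain} give $\la^{\eta/2}\le C$. For fixed $\eta$ this is
impossible when $\la$ is large. If $\Theta_0$ is finite, then $C\ge1$ is independent
of $\eta$, and we get a contradiction with $\eta=2\log(2C)/\log\la$. Hence, for large
$\la$ and all $x\in\cD(\cA)$,
\[
\|(\pm i\la-\cA)x\|\ge\la^{\nu-2\eta}\|x\|,\qquad\text{respectively}\qquad
\|(\pm i\la-\cA)x\|\ge(2C)^{-4}\la^{\nu}\|x\| .
\]
A spectral point on $i\R$ is a boundary point of the spectrum, hence an approximate
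eigenvalue. So $\pm i\la\in\rho(\cA)$, and the estimates follow.

{\it Step 5: finiteness of $\Theta_0$.}
If $\nu=1$, then $\Theta_0$ is empty. Now let $\Gamma$ be bipartite and the orders
unbalanced. Take a mode with $\sigma<1$ and a vertex $j$ with $u_j=0$. Then $j$ is
light and $w_{jj}=1$, and case (a) of Lemma \ref{walk} holds. Heavy vertices have
$w_{kk}\le\sigma<1$, and light ones have $w_{kk}\le1$. So $k$ is light, $w_{kk}=1$
and $\theta=1/\alt P$. There are only finitely many paths.
\end{proof}

\section{Generic orders}

In this section we prove Theorem \ref{T2}, and its hypotheses are in force. The
{\it weight} of a bijection $\pi$ from rows to columns of an array $P$ is
$\sum_jP_{j\pi(j)}$. A bijection of maximal weight is {\it optimal}. We need the
following form of the tropical Cramer rule \cite{RST}.

\begin{lemma}\label{cramer}
Let $P$ be an $n\times(n+1)$ array and $u$ a vector, both with entries in
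$[-\infty,\infty)$, such that all rows $(P_{jl}+u_l)_l$ are tied. Let $C_l$ be the
optimal weight when column $l$ is deleted. If $C_k$ is finite and attained by only
one bijection, then $u_l+C_k\le u_k+C_l$ for all $l$.
\end{lemma}

\begin{proof}
For large $\Lambda$ put $x_l=\Lambda^{u_l}$ and $M_{jl}=\Lambda^{P_{jl}}$. In each
row with finite maximum, change one maximizing entry of $M$ so that $Mx=0$. Since
the row is tied, we still have $|M_{jl}|\asymp\Lambda^{P_{jl}}$. The maximal minors
of $M$ satisfy $|\Delta_k|\asymp\Lambda^{C_k}$ and $|\Delta_l|\le C\Lambda^{C_l}$.
Now use $x_l\Delta_k=\pm x_k\Delta_l$ and let $\Lambda\to\infty$.
\end{proof}

Adjoining to $p(\theta)$ a column $k$ with $u_k=-\infty$, we see that there is no
mode at $\theta$ if $p(\theta)$ has only one optimal permutation. Call $\theta>0$
{\it critical} if it has more than one.

\begin{lemma}\label{crit}
There are finitely many critical values. For each of them, say $\theta_0$, there is
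a vertex $r$ with the following properties.
\begin{itemize}
\item[\rm(i)] If $r\in D$, then $\theta_0b_r<1$. For $\theta\ne\theta_0$ close to
$\theta_0$, the optimal permutation fixes $r$ if and only if $\theta<\theta_0$.
\item[\rm(ii)] Let $C_k$ be the optimal weight of $p(\theta_0)$ with row $r$ and
column $k$ deleted. Then $C_k$ is finite, and there is exactly one mode at
$\theta_0$, namely $u_k=C_k-\max_lC_l$.
\end{itemize}
Consequently $\nu$ is finite, and
\begin{equation}\label{closed}
\nu=\min\Big\{1,\ \min_{\theta_0\ \rm critical}
\Big[\max_{j\in D}\,(\theta_0b_j+2C_j)-2\max_kC_k\Big]\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
A difference of two finite weights has the form $m+\theta\ell$. Here $m$ is an
integer with $|m|\le N$, and $\ell$ is an integer combination of the orders with
coefficients of modulus at most $2$. By genericity,
\begin{equation}\label{prop}
m+\theta\ell=m'+\theta\ell'=0,\ \theta>0\quad\Longrightarrow\quad
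m'\ell=m\ell'\ \text{ coefficient by coefficient}.
\end{equation}

An optimal permutation has no cycle of length greater than two. Indeed, such a cycle
is even, and its weight is the mean of the weights of its two perfect matchings,
which are different. So the optimal permutations correspond to matchings of
$\Gamma$.

Take two optimal matchings at $\theta_0$, and a component $P$ of their symmetric
difference. Switching along $P$ cannot increase the weight of either matching, so it
preserves the weight. This is a relation $m+\theta_0\ell=0$ in which the edges of
$P$ have coefficients $\pm2$ and no other edges occur. By genericity $m\ne0$, so $P$
is a path and $\theta_0=-m/\ell$. Thus there are finitely many critical values. By
\eqref{prop}, $\theta_0$ determines $P$, and $\theta_0b_j\ne1$ for all $j\in D$. It
follows that there are exactly two optimal permutations $\pi_-$ and $\pi_+$.

Label them so that the weight of $\pi_-$ minus that of $\pi_+$ equals
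$m(1-\theta/\theta_0)$ near $\theta_0$, with $m>0$. Then $\pi_-$ has more light
fixed points than $\pi_+$. Let $r$ be one that is not fixed by $\pi_+$. It is an
endpoint of $P$, and (i) holds.

A bijection of finite weight from the rows other than $r$ to the columns other than
$k$ consists of a path from $k$ to $r$ and a permutation of the remaining vertices.
One exists because $\Gamma$ is connected. If it is optimal, the permutation is again
a matching. Two optimal bijections give a relation $m'+\theta_0\ell'=0$. They use
the same number of edges at $r$, namely one if $k\ne r$ and none if $k=r$. So the
coefficients of the edges at $r$ add up to $0$ in $\ell'$, whereas they add up to
$\pm2$ in $\ell$. By \eqref{prop}, $m'=0$ and all coefficients of $\ell'$ vanish.
The two bijections therefore use the same edges once and the same edges twice, so
they coincide. By Lemma \ref{cramer}, $u_k-C_k$ is constant for any mode at
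$\theta_0$.

Conversely, $\max_k(p_{jk}+C_k)$ is the optimal weight of the array obtained from
$p$ by replacing row $r$ with row $j$. For $j\ne r$ the maximum is attained twice,
as the two equal rows can be interchanged. For $j=r$ it is attained at $k=r$ and at
$k=\pi_+(r)$. This proves (ii).
\end{proof}

We now attach tied vectors to solutions of the resolvent equation. Fix
$\omega_n\to\infty$ and a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $E_n$ be
the spectral measure of $\log A/\log\omega_n$. Call a sequence $y=(y_n)$
{\it moderate} if $\|A^{-s}y_n\|=O(\omega_n^s)$ for some $s$, and define
\[
[y](\theta)=\lim_{\delta\downarrow0}\ \lim_{\mathcal U}\
\frac{\log\|E_n([\theta-\delta,\theta+\delta])y_n\|}{\log\omega_n}\in[-\infty,\infty).
\]
A quantity is {\it negligible} if it is $O(\omega_n^{-K})$ along $\mathcal U$ for
every $K$.

\begin{lemma}\label{profile}
Let $y$ be moderate and $\theta\ge0$.
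\begin{itemize}
\item[\rm(i)] If $I$ is a bounded interval and $I'$ is a Borel set at positive
distance from $I$, then $E_n(I)J_{jk}^{\pm1}E_n(I')y_n$ is negligible.
\item[\rm(ii)] $[J_{jk}y](\theta)=\theta a_{jk}+[y](\theta)$.
\item[\rm(iii)] If $\Re z_n\ge0$ and $|z_n|=\omega_n^{t+o(1)}$, then
$[(z+A^b)y](\theta)=\max\{t,\theta b\}+[y](\theta)$.
\item[\rm(iv)] If finitely many moderate sequences add up to zero, their values at
$\theta$ form a tied list.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), apply Lemma \ref{weight} with $\la=\omega_n$ and
$\varphi=L\dist(\cdot,I)$, where $L$ is arbitrarily large. By (i) and (A1),
$[J_{jk}^{\pm1}y](\theta)\le\pm\theta a_{jk}+[y](\theta)$ for every moderate $y$,
which gives (ii). Part (iii) follows from $|z+\mu^b|\asymp|z|+\mu^b$, and (iv) from
the triangle inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Theorem \ref{T1} gives the bound for $\kappa\le\nu$. It fails for $\kappa>1$, since
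$\|(i\la-\cA)x\|=O(|\la|)$ for fixed $x$. It remains to derive a contradiction from
the assumptions $\nu<1$ and
\begin{equation}\label{false}
\|G(i\la)\|=O(|\la|^{-\kappa})\quad\text{for some }\kappa>\nu .
\end{equation}
Letting $z\to i\la$ in Lemma \ref{comp}(ii), we may assume that $R=R_0$.

Let $(\theta_0,u)$ be a mode with $\sigma=\nu$, and let $r$ be as in Lemma
\ref{crit}. Choose $\mu_n\in\spec A$ with $\mu_n\to\infty$, and put
$\omega_n=\mu_n^{1/\theta_0}$. Let $f_n\in\cH$ be a unit vector whose only nonzero
component is the $r$th, with spectral support in $[\mu_n/2,2\mu_n]$. By the unitary
dilation theorem for contraction semigroups, there are probability measures $m_n$ on
$\R$ with
\begin{equation}\label{herg}
\ip{G(z)f_n}{f_n}=\int_\R\frac{dm_n(\la)}{z-i\la},\qquad\Re z>0 .
\end{equation}
Where $i\la\in\rho(\cA)$, the density of $m_n$ is
$\frac1\pi\Re\ip{G(i\la)f_n}{f_n}$.

{\it Step 1: $m_n$ concentrates at the frequencies $|\la|=\omega_n^{1+o(1)}$.}
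Let $t\ne1$ be close to $1$. Put $z_n=\omega_n^t$, $x_n=G(z_n)f_n$ and
$U_k=[x_k](\theta_0)$. The array $P=t\,p(\theta_0/t)$ has a single optimal
permutation $\pi_t$, of weight $W$ say. It fixes $r$ if and only if $t>1$. Adjoin to
$P$ a column with $0$ in row $r$ and $-\infty$ elsewhere, and adjoin the entry $0$
to $U$. By Lemma \ref{profile}, all rows are then tied. Lemma \ref{cramer} gives
$U_k+W\le C_k$, where $C_k$ is now the optimal weight of $P$ without row $r$ and
column $k$. Since $\pi_t$ is the only optimal permutation,
\[
P_{rk}+U_k\le P_{rk}+C_k-W\le0,\quad\text{with strict inequality unless }k=\pi_t(r).
\]
Pair the equation $(z_n+R_0-J)x_n=f_n$ with $f_n$. The terms with $k\ne\pi_t(r)$
tend to zero. So does the damping term, because $\theta_0b_r<t$ if $r\in D$. Hence
$z_n\ip{x_n}{f_n}$ tends to $1$ if $t>1$, and to $0$ if $t<1$. These are ordinary
limits, as $\mathcal U$ is arbitrary. By \eqref{herg},
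\[
z_n\Re\ip{x_n}{f_n}=\int_\R\frac{z_n^2}{z_n^2+\la^2}\,dm_n(\la).
\]
Thus $m_n\{|\la|\ge\omega_n^t\}\to0$ for $t>1$, and $m_n\{|\la|\le\omega_n^t\}\to0$
for $t<1$. So there are $\eps_n\to0$ such that, for large $n$,
\[
m_n(I_n)\ge\tfrac12,\qquad
I_n=\{\la:\omega_n^{1-\eps_n}\le|\la|\le\omega_n^{1+\eps_n}\}.
\]

{\it Step 2: a frequency with large dissipation.}
Let $M_n=\sup_{\la\in I_n}\|G(i\la)\|$. By \eqref{false},
$M_n\le\omega_n^{-\kappa+o(1)}$. The resolvent identity gives
$\|G(i\la)f_n\|\le2\|G(M_n^{-1}+i\la)f_n\|$ on $I_n$. By Plancherel's theorem,
\[
\int_{I_n}\|G(i\la)f_n\|^2d\la\le
8\pi\int_0^\infty e^{-2s/M_n}\|e^{s\cA}f_n\|^2ds\le4\pi M_n .
\]
On the other hand, $\int_{I_n}\Re\ip{G(i\la)f_n}{f_n}\,d\la\ge\pi/2$ by Step 1. So
for large $n$ there is $\la_n\in I_n$ such that $x_n=G(i\la_n)f_n$ satisfies
\begin{equation}\label{large}
\Re\ip{x_n}{f_n}\ge\frac{\|x_n\|^2}{16M_n}+\omega_n^{-2}.
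\end{equation}

{\it Step 3: the dissipation is that of the mode.}
This sequence $(x_n)$ is moderate. Put $U_k(\theta)=[x_k](\theta)$ and
$M=\max_kU_k(\theta_0)$. By \eqref{large}, $M\ge-2$. At $\theta_0$ all rows except
possibly row $r$ are tied. As in the proof of Lemma \ref{crit}(ii), this forces
$U(\theta_0)=u+M$. For $0<|\theta-\theta_0|\le\delta$, with $\delta$ small, all rows
are tied and there is no mode, so $U(\theta)=-\infty$. By compactness, the part of
$x_n$ in $\delta'\le|\theta-\theta_0|\le\delta$ is negligible for every $\delta'>0$.

Let $y_n=E_n([\theta_0-\delta,\theta_0+\delta])x_n\in H_\infty^N$. By the last
observation and Lemma \ref{profile}(i), $\ip{J(x_n-y_n)}{y_n}$ is negligible. Also
$\Re\ip{Jy_n}{y_n}=0$. Pairing $(i\la_n+R_0-J)x_n=f_n$ with $y_n$, we find along
$\mathcal U$
\[
\Re\ip{x_n}{f_n}=\ip{R_0y_n}{y_n}+\text{negligible}\le\omega_n^{\nu+2M+o(1)} .
\]
But $\|x_n\|^2\ge\omega_n^{2M+o(1)}$, so by \eqref{large} the left side is at least
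$\omega_n^{\kappa+2M+o(1)}$. Hence $\kappa\le\nu$, a contradiction.
\end{proof}

\section{Eigenvalues and optimality}

In this section we prove Theorem \ref{T3}. We realize a given mode by couplings that
are $2\times2$ matrices on each eigenspace of $A$. The difficulty is that $J$ must
be skew-symmetric, so the rows cannot be chosen independently. Fix a mode
$(\theta,u)$ with $\sigma<1$, and let $S=\{j:u_j>-\infty\}$. Let $\la$ be large and
$\mu=\la^\theta$. All constants are independent of $\la$.

\subsection{Distribution of the energy}

For each light $j\in S$, use Lemma \ref{walk} to define a real function $c^j$ on the
edges. Put $1,-1,1,\dots$ along $P$. In case (b), put also alternating values
$\pm\frac12$ around the odd cycle, starting at $k$ and continuing the alternation of
signs. Put $0$ elsewhere. The sum of $c^j$ over the edges at a vertex is $1$ at $j$.
It is $0$ at all other vertices, except at $k$ in case (a). There
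$w_{kk}\ge w_{jj}$, and the sum is $+1$ if $k$ is light and $w_{kk}=w_{jj}$.

Let $c=\sum_j\la^{w_{jj}}c^j$ and $d_k=\sum_{l\sim k}c_{kl}$. Then
\begin{equation}\label{flow}
|c_{kl}|\le C\la^{w_{kl}},\qquad|d_k|\le C\la^{w_{kk}},\qquad
d_k\ge\tfrac12\la^{w_{kk}}\ \text{ for light }k\in S .
\end{equation}
Define $n_k=(d_k/\la)^{1/2}$ for light $k\in S$, $n_k=\la^{u_k}$ for heavy $k\in S$,
and $n_k=0$ for $k\notin S$. Then $n_k\asymp\la^{u_k}$. On each edge put
\[
\xi_{kl}=\frac{c_{kl}}{\mu^{a_{kl}}n_kn_l}\quad\text{if }k,l\in S,\qquad
\xi_{kl}=0\quad\text{otherwise}.
\]
These numbers are real, symmetric and bounded.

\subsection{Choice of the couplings}

We next choose bounded real numbers $\zeta_{kl}$ on the directed edges. They all
equal $1$, with at most one exception for each vertex $k$ that has a neighbour in
$S$. Let $l_0$ be a neighbour of $k$ that maximizes $p_{kl}+u_l$, and consider the
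equation
\begin{equation}\label{zeta}
\sum_{l\sim k}\mu^{a_{kl}}n_l\zeta_{kl}=0 .
\end{equation}
If a second neighbour attains the maximum, solve \eqref{zeta} for $\zeta_{kl_0}$.
Then $|\zeta_{kl_0}|\asymp1$. Otherwise, since row $k$ is tied, $k\in S$ and
$w_{kk}=w_{kl_0}>w_{kl}$ for the other neighbours $l$. If $k$ is light, again solve
\eqref{zeta} for $\zeta_{kl_0}$. The solution is bounded, and \eqref{flow} shows
that $|\xi_{kl_0}|\asymp1$. If $k$ is heavy, keep $\zeta_{kl_0}=1$.

In all cases $|\xi_{kl}|+|\zeta_{kl}|\asymp1$. Define
\[
X_{kl}=i\begin{pmatrix}\xi_{kl}&\zeta_{lk}\\ \zeta_{kl}&s_{kl}\end{pmatrix},
\]
where $s_{kl}=s_{lk}=\pm1$ is chosen so that
$|\det X_{kl}|=|\xi_{kl}|+|\zeta_{kl}\zeta_{lk}|$. Then $X_{lk}=-X_{kl}^*$, and both
$X_{kl}$ and $X_{kl}^{-1}$ are bounded uniformly in $\la$.

\subsection{Location of the eigenvalues}

\begin{proof}[Proof of Theorem \ref{T3}]
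On $\mathbb C^2$ take $A=\mu$, $J_{kl}=\mu^{a_{kl}}X_{kl}$ and $R=R_0$. Let
$x_k=(n_k,0)^\top$. By construction, $(Jx)_k=i\la x_k$ if $k$ is light or
$k\notin S$. For heavy $k\in S$, both $(Jx)_k$ and $\la x_k$ are $O(\mu^{b_k}n_k)$.
So $g=(i\la+R-J)x$ satisfies $g_k=0$ for $k\notin D$, and $|g_k|\le C\mu^{b_k}n_k$
for $k\in D$. Therefore
\[
|\ip{g}{v}|\le C\la^{\sigma/2}|v|_R\quad\text{for all }v,\qquad\|x\|\asymp1 .
\]
If $\sigma=-\infty$, then $i\la$ is an eigenvalue of $J-R$. If $i\la$ is not an
eigenvalue, let $z\to i\la$ in Lemma \ref{comp}(i), whose proof uses only
\eqref{energy}. We get $\|(i\la+R-J)^{-1}\|\ge c\la^{-\sigma}$. By Lemma \ref{DS},
in either case $J-R$ has an eigenvalue within distance $C\la^\sigma$ of $i\la$.

Take the orthogonal sum of these systems over a sequence $\la_n\to\infty$. The
uniform bounds on $X_{kl}^{\pm1}$ give (A1), and the generator has the required
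eigenvalues.

Finally, the modes with a prescribed set $S$ and prescribed positions of the maxima
form a closed polyhedron, on which $\sigma$ is affine or identically $-\infty$.
There are finitely many such polyhedra. So the infimum in \eqref{nu} is attained
when it is finite. The remaining assertions follow from Lemma \ref{freq} and
$\|G(i\Im z_n)\|\ge1/|\Re z_n|$.
\end{proof}

\section{Applications}

The first two examples compare \eqref{nu} with known exponents. The other two
involve any number of equations. All operators are assumed to satisfy (A1) and (A2).

\medskip\noindent{\bf Example 1 (direct damping).}
The equation $y_{tt}+Ay+By_t=0$ corresponds to one edge, with $a_{12}=\frac12$,
$D=\{2\}$ and $b_2=\beta$. A mode must satisfy $u_2=u_1+1-\theta/2$ and
$\theta=1+\max\{1,\theta\beta\}$. For $\beta\le\frac12$ this gives $\theta=2$ and
$\sigma=2\beta$. For $\frac12<\beta<1$ it gives $\sigma=1$, and for $\beta\ge1$
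there is no mode. So $\nu=\min\{1,2\beta\}$, which is the result of \cite{CT1,CT2}.

\medskip\noindent{\bf Example 2 (two second order equations).}
The system of \cite{DKLZ} is a path with $a_{12}=\gamma/2$, $a_{23}=\alpha$,
$a_{34}=\frac12$, $D=\{3\}$ and $b_3=\beta$. Shift $u$ so that $u_3=0$, and put
\[
Y=\max\{1,\theta\gamma-1\},\qquad Z=\max\{1,\theta\beta,\theta-1\}.
\]
Rows 1 and 4 determine $u_1$ and $u_4$, and give
$\sigma=\theta\beta-\max\{2u_2+Y-1,\,0,\,\theta-2\}$. Row 2 requires
$u_2\ge\theta\alpha-Y$, with equality unless $\theta\gamma=2$. Row 3 requires
$u_2\le Z-\theta\alpha$, with equality unless $\theta-1=\max\{1,\theta\beta\}$. Thus
$2\theta\alpha\le Y+Z$, and subject to this condition the candidates for $\nu<1$ are
\[
\begin{array}{ll}
\dfrac2\gamma\big(2\alpha+\beta-\max\{\gamma,\,2-\gamma,\,2\beta\}\big)
 &\text{at }\theta=2/\gamma,\\[2mm]
\theta\beta+1-Z&\text{where }2\theta\alpha=Y+Z,\\[1mm]
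2\beta&\text{at }\theta=2 .
\end{array}
\]
The first line contains the exponents found in \cite{DKLZ} for the regions
$R_2(\gamma)$ and $R_3(\gamma)$. For $2\alpha\notin\{1,\gamma\}$, the possible
values below $1$ in the second line are $\beta/\alpha$ and
$2(\beta+\gamma-2\alpha)/(\gamma+1-2\alpha)$. These are the exponents for
$R_4(\gamma)$ and $R_5(\gamma)$, and equating them gives the curved boundary
observed there. Deleting vertex 4 and setting $\gamma=1$ gives Russell's
hyperbolic--parabolic system, and the same computation yields the exponents of
\cite{HLY}.

\medskip\noindent{\bf Example 3 (a tree of second order equations).}
Let the indices $j=1,\dots,n$ be the vertices of a tree, and consider
\[
y_j''+A_jy_j+B_jy_j'=\sum_{k\sim j}C_{jk}y_k',\qquad C_{kj}=-C_{jk}^* .
\]
Let $A_j^{1/2}$ have order $g_j>0$, with the $g_j$ distinct, and let $C_{jk}$ have
order $\alpha_{jk}<\min_lg_l$. Let $B_j$ have order $\beta_j\le g_j$ for $j$ in a
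nonempty set $D$, and let $B_j=0$ otherwise.

Write $v_j$ for the entry of a mode at $y_j'$. The entry at $A_j^{1/2}y_j$ is then
$v_j+\theta g_j-1$. The row of $y_j'$ consists of the terms $\theta\alpha_{jk}+v_k$
and of two further terms, whose maximum is $Z_j+v_j$ with
$Z_j=\max\{1,2\theta g_j-1\}$. These two are equal only if $\theta g_j=1$. Since
$Z_j\ge\theta g_j>\theta\alpha_{jk}$, an index $j$ that maximizes $v_j$ must have
$\theta=1/g_j$. Root the tree at $j$. Induction from the leaves shows that
$v_l=v_k+\theta\alpha_{kl}-Z_l$ when $k$ is the parent of $l$, and the normalization
gives $v_j=0$. Hence
\[
\nu=\min_{1\le j\le n}\ \frac1{g_j}\ \max_{k\in D}
\Big[\beta_k-2\sum_{m=1}^{d}\big(\max\{g_j,\,2g_{l_m}-g_j\}-\alpha_{l_{m-1}l_m}\big)\Big],
\]
where $j=l_0,l_1,\dots,l_d=k$ is the path from $j$ to $k$. Estimate \eqref{main}
holds with $\eps=0$. For generic orders its exponent is exact for every choice of
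the operators.

\medskip\noindent{\bf Example 4 (a chain of waves in different metrics).}
Let $\Delta_1,\dots,\Delta_n$, $n\ge2$, be the Laplacians of arbitrary smooth
metrics on a closed manifold, taken symmetric with respect to one smooth density.
Consider
\[
\partial_t^2y_j+(1-\Delta_j)y_j=c_j\partial_ty_{j+1}-c_{j-1}\partial_ty_{j-1}
-\delta_{jn}\,b\,\partial_ty_n .
\]
Here $c_0=c_n=0$, the other $c_j$ are smooth, real and nowhere zero, and
$b\in L^\infty$ has a positive lower bound. As in Example 3, modes occur only at
$\theta=2$. The rows give $v_{n-1}\le v_n+1$ and $v_{j-1}\le\max\{v_j+1,v_{j+1}\}$,
so $v_n\ge1-n$. The choice $v_j=1-j$ is a mode. Hence $\nu=-2(n-1)$.

The resolvent is compact. An eigenvector with an imaginary eigenvalue has
$\partial_ty_n=0$, and the equations then show successively that it vanishes.
Therefore
\[
\|e^{t\cA}\cA^{-1}\|=O\big(t^{-1/(2n-2)}\big),
\]
with no condition relating the metrics. The orders are not unbalanced when $n\ge3$.
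However, the mode $v_j=1-j$ satisfies conclusion (a) of Lemma \ref{walk} with paths
of one edge, and Section 5 uses nothing more. So this rate is the best one valid for
all systems with these orders.

\begin{remark}\label{limits}
(i) Theorem \ref{T2} can fail for orders that are not generic. In Example 2 with
$\gamma=1$, the exponent depends on whether the wave speeds are equal \cite{DKLZ}.

(ii) Theorem \ref{T3} can fail for orders that are not unbalanced. Take a path with
$a_{12}=a_{23}=\frac12$, $D=\{2\}$ and $b_2=\frac12$. The modes
$u=(0,1-\theta/2,0)$, $\theta\ge2$, give $\nu=-\infty$. Yet, apart from a stationary
part, the system is Example 1 with stiffness $J_{12}^*J_{12}+J_{32}^*J_{32}$, and it
is analytic. Here the two parallel springs should be merged before \eqref{nu} is
applied.

(iii) It is not enough to require (A1) for $s=0$. In Example 2 let $\gamma=1$ and
$\alpha=\beta=0$, so that $\nu=-2$. Take stiffness $A$ in both equations and damping
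$I$. Let $J_{23}$ be a unitary that exchanges eigenvectors of $A$ with eigenvalues
$\mu_n\to\infty$ and $\mu_n'\ge e^{\mu_n}$. A free oscillation of the first equation
at frequency $\la=\mu_n^{1/2}$ induces a velocity of size $O(\la/\mu_n')$ in the
second, and this is also the error in the first. So the resolvent grows faster than
any power.
\end{remark}

\section{Conclusion}

For any number of coupled equations, the number $\nu$ in \eqref{nu} takes the place
of both the eigenvalue expansion and the region by region resolvent estimates, and
it applies to operators that do not commute. Table \ref{tab} lists the consequences
for a bipartite graph with unbalanced orders. The last column assumes
$i\R\subset\rho(\cA)$.

\begin{table}[h]
\centering
\caption{Regularity and stability in terms of $\nu$.}\label{tab}
\smallskip
\begin{tabular}{c|c|c}
\hline
Exponent&Regularity&Stability\\ \hline
$\nu=1$&Analytic&Exponentially stable\\
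$0<\nu<1$&Gevrey class $\delta>1/\nu$&Exponentially stable\\
$\nu=0$&In general not differentiable&Exponentially stable\\
$-\infty<\nu<0$&In general not differentiable&Polynomially stable of order $1/|\nu|$\\ \hline
\end{tabular}
\end{table}

No exponent in the table can be improved within the class (A1), (A2). For generic
orders on a connected bipartite graph, the resolvent exponent is the same for all
systems in the class. For other graphs and orders the resolvent estimate holds with
an arbitrarily small loss. Two questions are not settled here: the best exponent on
the excluded hyperplanes, and the effect of incompatible boundary conditions, for
which (A1) holds only on a short interval of $s$.

\end{document}
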